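\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\I{\mathbf{I}}
\def\A{\mathcal{A}}
\def\PA{\mathcal{PA}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\EE{\mathcal{E}}
\def\asc{\mathrm{asc}}
\def\is{\mathrm{is}}
\def\ds{\mathrm{ds}}
\def\Var{\operatorname{Var}}
\def\ht{\operatorname{ht}}

\begin{document}

\title[Ulam's problem for inversion and ascent sequences]{Ulam's problem for inversion sequences and ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit laws of the longest monotone subsequences in uniformly random inversion sequences and ascent sequences. The longest decreasing subsequence has fluctuations of order $n^{1/6}$, and their limit is the maximum of the Airy process minus an explicit parabola. The longest increasing subsequence is asymptotically normal, with fluctuations of order $n^{3/16}$. Both results rest on a coupling, with error $n^{o(1)}$, between these sequences and a Poisson process under a convex curve.
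\end{abstract}

\maketitle

\section{Introduction}

Ulam's problem asks for the length of the longest monotone subsequence of a random permutation of length $n$; see Stanley's survey~\cite{st}. Baik, Deift and Johansson~\cite{bdj} proved that this length is about $2\sqrt n$, with Tracy--Widom fluctuations of order $n^{1/6}$. Monotone subsequences of inversion sequences and ascent sequences have so far been studied through pattern avoidance. Yan~\cite{yan} showed that ascent sequences with no strictly decreasing subsequence of length $3$ are equinumerous with $3$-noncrossing partitions. Lin~\cite{lin} proved the analogous statement, conjectured in~\cite{yan,ms}, for inversion sequences with no weakly decreasing subsequence of length $3$ and enhanced $3$-noncrossing partitions. He closed his paper by proposing that the theory surveyed in~\cite{st} be developed for these two families. The purpose of this paper is to obtain their counterparts of the Baik--Deift--Johansson theorem. As far as we know, not even the first order constants had been determined.

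We first fix the definitions. A sequence $x_1x_2\cdots x_n$ of nonnegative integers is an \emph{inversion sequence} if $x_i<i$ for all $i$. It is an \emph{ascent sequence} if $x_1=0$ and $x_i\le\asc(x_1\cdots x_{i-1})+1$ for $i\ge2$, where $\asc$ counts the indices $j$ with $x_j<x_{j+1}$. An ascent sequence is \emph{primitive} if adjacent letters are distinct. Write $\I_n$, $\A_n$ and $\PA_n$ for these three sets.

Choose $x$ uniformly from one of them, and let $\ds_n$ and $\is_n$ be the lengths of its longest decreasing and increasing subsequences. All our statements hold for both strict and weak monotonicity. Let $\lambda=1.5936\ldots$ be the positive root of $\lambda=2(1-e^{-\lambda})$, and define $f,\gamma,\kappa,\beta$ by the following table.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|c}
 & f(s)&\gamma&\kappa&\beta=2\int_0^\infty\sqrt{-f'(s)}\,ds\\ \hline
\I_n & e^{-s}&1/e&1/2&4\\
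\A_n,\ \PA_n&\dfrac{6}{\pi^2}\,\dfrac{s}{e^s-1}&\dfrac{6}{\pi^2}\lambda(2-\lambda)\approx0.3937&\lambda-1&\approx3.81
\end{array}
\]
Let $\mathfrak A$ be the Airy process of Pr\"ahofer and Spohn~\cite{ps}.

\begin{theorem}\label{thm:ds}
As $n\to\infty$,
\[
\frac{\ds_n-2\sqrt{\gamma n}}{(\gamma n)^{1/6}}\longrightarrow\chi_\kappa:=\sup_{u\in\mathbb R}\bigl(\mathfrak A(u)-\kappa u^2\bigr)
\]
in distribution and with all moments.
\end{theorem}

This locates the value of $k$ at which avoiding a decreasing subsequence of length $k$ becomes typical, and describes the transition. Up to scaling, $\chi_1$ has the GOE Tracy--Widom law~\cite{joh}, while $\chi_\kappa$ tends to the GUE law as $\kappa\to\infty$. Both of our values of $\kappa$ are smaller than $1$. Increasing subsequences behave quite differently.

\begin{theorem}\label{thm:is}
We have $\E\,\is_n=\beta\sqrt n+O(n^{1/4})$ and $\Var(\is_n)\asymp n^{3/8}$. Moreover, $(\is_n-\E\,\is_n)/\sqrt{\Var(\is_n)}$ converges in distribution to a standard normal variable.
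\end{theorem}

The link between the two theorems is a Poisson model. Take a Poisson process of intensity $1$ in
\[
\Omega_n=\{(s,y):s\ge0,\ 0\le y\le nf(s)\}.
\]
Let $\ds_n^*$ (resp.~$\is_n^*$) be the maximal length of a sequence of its points along which $y$ increases and $s$ increases (resp.~decreases). We write $\|\cdot\|_m$ for the $L^m$ norm.

\begin{theorem}\label{thm:poi}
There is a coupling of $\ds_n$ and $\ds_n^*$ such that $\|\ds_n-\ds_n^*\|_m=O(n^\varepsilon)$ for all $\varepsilon>0$ and $m\ge1$. The same holds for $\is_n$ and $\is_n^*$.
\end{theorem}

Several of our tools have predecessors. For independent points with a density, the first order is given by the variational formula of Deuschel and Zeitouni~\cite{dz}. Limits of the type $\chi_\kappa$ are familiar in point-to-curve last passage percolation~\cite{joh,clw}, and we derive ours by the usual slow decorrelation argument~\cite{cfp}. Central limit theorems for optimal paths in thin strips were proved by block decompositions in~\cite{cd,djp}. The scales $3/4$ and $1/2$ that govern Section~\ref{sec:is} occur in the area-constrained model of Basu, Ganguly and Hammond~\cite{bgh}. Lemma~\ref{lem:layer} abstracts the dilation used by Basdevant and Gerin~\cite{bg} for paths with gaps.

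The paper is organized as follows. Section~\ref{sec:shape} finds the shape of a random ascent sequence by a change of measure. Section~\ref{sec:poi} builds the coupling of Theorem~\ref{thm:poi}. Theorems~\ref{thm:ds} and~\ref{thm:is} are proved in Sections~\ref{sec:ds} and~\ref{sec:is}, and we end with some remarks and a conjecture.

\section{The shape of a random ascent sequence}\label{sec:shape}

Throughout, $c$ and $C$ are positive constants independent of $n$, and $a\asymp b$ means $cb\le a\le Cb$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is $1-O(n^{-m})$ for every $m$. In Sections~\ref{sec:shape} and~\ref{sec:poi} we fix $0<\varepsilon<1/100$, put $\ell=\lfloor n^\varepsilon\rfloor$, and take $n$ large.

Both functions $f$ are positive, decreasing and convex. They satisfy $\int_0^\infty f=1$, and $f\asymp-f'\asymp f''$ on $[-1,\infty)$. Put $F=nf$. For $0<u\le n$ define $s(u)\ge0$ by $\int_{s(u)}^\infty F=u$, and let $s_i=s(i)$ and $F_i=F(s_i)$. Then
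\begin{equation}\label{eq:s}
s_n=0,\qquad s_1=O(\log n),\qquad F_i\asymp i,\qquad s'(u)=-1/F(s(u)).
\end{equation}
For $i\ge2$ let $a_i$ be the number of values allowed for $x_i$ by its upper bound. Thus $a_i=i=F_i$ for inversion sequences, and $a_i=\asc(x_1\cdots x_{i-1})+2$ for ascent sequences.

We define a probability measure $Q$ on $\A_n$ by letting the letters walk on a growing cycle. Given $x_1,\dots,x_{i-1}$, choose $\xi_i\in\{0,1/a_i,\dots,1-1/a_i\}$ with probability proportional to $e^{-s_i\xi_i}$, and set
\[
x_i=(x_{i-1}+1+a_i\xi_i)\bmod a_i.
\]
If $\alpha_i$ is the indicator of $x_i>x_{i-1}$, then $a_{i+1}=a_i+\alpha_i$ and
\begin{equation}\label{eq:alpha}
\alpha_i=1-\xi_i-\frac1{a_i}+\frac{x_i-x_{i-1}}{a_i}.
\end{equation}

\begin{lemma}\label{lem:Q}
For every $x\in\A_n$ we have $1/|\A_n|\le e^{O(\log^2n)}Q(x)$.
\end{lemma}

\begin{proof}
The normalizing constant at step $i$ satisfies
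\[
\sum_{j=0}^{a_i-1}e^{-s_ij/a_i}\le a_ie^{s_i/a_i}\int_0^1e^{-s_i\xi}\,d\xi=\frac{6n}{\pi^2}\,\frac{a_i}{F_i}\,e^{s_i/a_i-s_i}.
\]
Using~\eqref{eq:alpha} and $z\le e^{z-1}$, we get
\[
\frac1{Q(x)}\le\Bigl(\frac{6n}{\pi^2e}\Bigr)^{n-1}\exp\sum_{i=2}^n\Bigl(\frac{a_i}{F_i}-s_i\alpha_i+\frac{s_i}{a_i}(x_i-x_{i-1})\Bigr).
\]
By~\eqref{eq:s} we have $\sum_{i>j}1/F_i\le s_j$. Since $a_i=2+\sum_{2\le j<i}\alpha_j$, it follows that $\sum a_i/F_i\le2s_1+\sum s_j\alpha_j$. Next, $s_i/a_i$ is nonincreasing and $0\le x_i<a_i$. Summation by parts, with $s_{n+1}=0$, gives
\[
\sum_{i=2}^n\frac{s_i}{a_i}(x_i-x_{i-1})\le\sum_{i=2}^n\Bigl(s_i-s_{i+1}+\frac{s_{i+1}\alpha_i}{a_{i+1}}\Bigr)=O(\log^2n).
\]
Hence $1/Q(x)\le e^{O(\log^2n)}(6n/(\pi^2e))^n$. On the other hand, $|\A_n|$ is the $n$th Fishburn number~\cite{bcdk}, which is asymptotic to a constant times $n!\sqrt n\,(6/\pi^2)^n$ by Zagier~\cite{zag}.
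\end{proof}

For an integer $b\ge0$, call $\{i:b\le s_i<b+1\}$ an \emph{epoch}. Its \emph{scale} is $A=F(b+1)$, and we put $v=\lfloor A/2\rfloor$. We \emph{keep} only the epochs with $A\ge\ell^{16}$. There are $O(\log n)$ of them, and they cover all but the first $O(\ell^{16})$ indices. A kept epoch has $\asymp A$ indices, each of order $A$.

\begin{proposition}\label{prop:reg}
For each of the three families, the following hold w.o.p.\ in every kept epoch.
\begin{enumerate}
\item[(a)] $|a_i-F_i|\le\ell\sqrt A$ for every index $i$.
\item[(b)] $\bigl|\sum_{i\in J}(\mathbf 1[x_i<v]-v/a_i)\bigr|\le\ell^{1/3}\sqrt{|J|}$ for every interval $J$ of indices.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\I_n$ this is Hoeffding's inequality. The case of $\PA_n$ follows from that of $\A_n$, because $|\PA_n|/|\A_n|\to e^{-\pi^2/6}$; see~\cite{dkrs} and~\cite[Section~5]{jel}. For $\A_n$, Lemma~\ref{lem:Q} shows that it is enough to prove (a) and (b) with $Q$-probability $1-O(e^{-n^c})$. Each use of Azuma's inequality below has this strength.

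(a) Let $\zeta_j=1-\xi_j-1/a_j\in[0,1]$. By~\eqref{eq:alpha} and summation by parts,
\[
a_{i+1}=\sum_{j=2}^i\zeta_j+O(\log n).
\]
Given the past, $\xi_j$ is distributed as $\lfloor a_j\xi\rfloor/a_j$, where $\xi\in[0,1]$ has density proportional to $e^{-s_j\xi}$. This $\xi$ is stochastically smaller than a uniform variable, and its mean is $1+(f'/f)(s_j)$. So the conditional mean of $\zeta_j$ is at least $1/4$, and it is within $1/a_j$ of $-(f'/f)(s_j)$.

The first fact and Azuma's inequality give $a_i\ge i/5$ for all $i\ge\ell$, whence $\sum_j1/a_j=O(\ell)$. Now $-(f'/f)(s(u))$ is bounded and monotone, and it is the derivative of $F(s(u))$. The conditional means of $\zeta_2,\dots,\zeta_i$ therefore add up to $F_i+O(\ell)$. Azuma's inequality with deviation $\sqrt{\ell i}$ proves (a).

(b) For $0\le x<a_i$ put
\[
\phi_i(x)=\mathbf 1[x<v]-\min(1,v/a_i),\qquad\Phi_i(x)=\sum_{u=0}^x\phi_i(u),\qquad\rho_i=e^{-s_i/a_i}.
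\]
Since $\phi_i$ sums to zero, $\phi_i(x)=\Phi_i(x)-\Phi_i(x-1)$ with arguments taken modulo $a_i$. Let $W_i=(1-\rho_i)\Phi_i$, so that $|W_i|\le s_i$ and $(\phi_i-W_i)(x)=\rho_i\Phi_i(x)-\Phi_i(x-1)$. The sum
\[
\sum_{j=0}^{a_i-1}\rho_i^{\,j}\,(\phi_i-W_i)(x+1+j)
\]
telescopes to $-(1-\rho_i^{a_i})\Phi_i(x)$. It follows that $\phi_i(x_i)-W_i(x_i)+W_i(x_{i-1})$ is a martingale difference, bounded by $O(\log n)$.

When (a) holds, $a_i\asymp A$ and $|\rho_{i+1}-\rho_i|=O(A^{-2}\log n)$, while $|\Phi_{i+1}(x)-\Phi_i(x)|\le1$. Thus $|W_{i+1}(x_i)-W_i(x_i)|=O(A^{-1}\log n)$, and $\sum_{i\in J}(W_i(x_i)-W_i(x_{i-1}))=O(\log n)$. Azuma's inequality now proves (b).
\end{proof}

In particular the number of ascents is about $6n/\pi^2$, in agreement with~\cite{hjs}.

\section{Proof of Theorem~\ref{thm:poi}}\label{sec:poi}

\subsection{One Poisson process for each level}
A \emph{path} for a relation $\to$ is a sequence $q_1\to q_2\to\cdots\to q_k$. The \emph{level} of a point in a finite set is the largest number of points in a path of that set ending there.

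\begin{lemma}\label{lem:layer}
Let $\nu$ be a finite measure on a Borel space, and let $\to$ be a measurable relation. Suppose that some real measurable function $\varphi$, with $\nu$-null level sets, satisfies $\varphi(p)<\varphi(q)$ whenever $p\to q$. Given independent Poisson processes $\Pi_1,\Pi_2,\dots$ of intensity $\nu$, one can construct a Poisson process $\Pi$ of intensity $\nu$ with the following properties.
\begin{enumerate}
\item[(a)] Every point of level $j$ in $\Pi$ belongs to $\Pi_j$.
\item[(b)] If $\to$ is transitive and there is a path $q_1\to\cdots\to q_k$ with $q_j\in\Pi_j$, then $\Pi$ contains a path with $k$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Explore the space in increasing order of $\varphi$, accepting points into $\Pi$ as follows. For a location $q$, let $\Lambda(q)$ be one plus the largest level of an accepted point $p$ with $p\to q$, or $1$ if there is none. Accept $q\in\Pi_j$ exactly when $\Lambda(q)=j$.

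After each acceptance, the sets $\{\Lambda=j\}$ partition the unexplored region, and the $\Pi_j$ are still independent Poisson processes there. So the next accepted point has the law of the next point of a Poisson process of intensity $\nu$. Thus $\Pi$ is such a process, and (a) holds.

For (b), we show by induction that some $p_j\in\Pi$ of level at least $j$ satisfies $p_j=q_j$ or $p_j\to q_j$. We have $\Lambda(q_j)\ge j$, since $p_{j-1}\to q_j$ by transitivity when $j\ge2$. If $\Lambda(q_j)=j$, then $q_j$ is accepted and we take $p_j=q_j$. Otherwise $p_j$ exists by the definition of $\Lambda$.
\end{proof}

\subsection{Two relations}
Read the sequence from left to right when studying $\is_n$, and from right to left when studying $\ds_n$. In both cases we want the height $\ht(P)$, that is, the size of a longest chain, of a poset $P$ on the letters. One letter is below another in $P$ if it is read earlier and is smaller (or weakly smaller).

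In epoch $b$ use the local time $t=b+1-s$ or $t=s-b$, whichever increases as we read. Let $t_i\in[0,1]$ be the local time of the index $i$, and let $F_b(t)$ be $F$ expressed in local time. Put
\[
\Delta=\ell^2/\sqrt A,\qquad\eta=\ell^2/A.
\]
Let $S^+$ and $S^-$ be the disjoint unions, over the kept epochs, of the regions
\begin{align*}
S^+&:\quad 0\le t\le1+\Delta,&&0\le y\le F_b(t)+\ell^3\sqrt A,\\
S^-&:\quad 2\Delta\le t\le1-2\Delta,&&0\le y\le F_b(t)-\ell^3\sqrt A.
\end{align*}
The \emph{row} of a point $(t,y)$ is $\lfloor y\rfloor$. Each epoch has two \emph{bands}, $y<v$ and $y\ge v$. For points $p=(t,y)$ and $q=(t',y')$ of the same epoch, let $\delta=\eta$ if they share a band and $\delta=2\Delta$ otherwise. We define a strong and a weak relation.
\begin{itemize}
\item $p\ll q$ if $y'\ge y+1$, and either the epoch of $p$ is read before that of $q$, or the epochs agree and $t'>t+\delta$.
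\item $p\to q$ if $p$ precedes $q$ in the lexicographic order by (row, epoch in reading order, time), and either the epoch of $p$ is read before that of $q$, or the epochs agree and $t'>t-\delta$.
\end{itemize}
Lemma~\ref{lem:layer} applies to both: take $\varphi=y$ for $\ll$, and a function encoding the lexicographic order for $\to$. The relation $\ll$ is transitive.

Call a random finite poset $(P,<)$ \emph{sandwiched} if it can be coupled with a Poisson process $\Pi$ of intensity $1$ on $S^+$ so that w.o.p.\ the following is true. After at most $\ell^{17}$ elements are deleted from each of $P$ and $\Pi$, the set $P$ is identified with a subset of $\Pi$ containing $\Pi\cap S^-$, and
\begin{equation}\label{eq:sand}
p\ll q\ \Longrightarrow\ p<q\ \Longrightarrow\ p\to q.
\end{equation}
The Poisson posets defining $\ds_n^*$ and $\is_n^*$ are sandwiched, since the discarded epochs have area $O(\ell^{16})$.

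\begin{proposition}\label{prop:sand}
The poset of letters is sandwiched.
\end{proposition}

\begin{proof}
A \emph{cluster} is a maximal run of consecutive letters in one kept epoch and one band. Condition on the ascent set, on the bands of all letters in kept epochs, on the letters outside the kept epochs, and on the letters in the first and last cluster of each kept epoch. Call these last clusters \emph{frozen}. The conditioning determines all $a_i$ and the event of Proposition~\ref{prop:reg}, which we assume to hold. Since $v/a_i$ stays away from $0$ and $1$, part (b) shows that every cluster has fewer than $\ell$ letters.

The letter $x_i$ lies in $R_i=[0,v)$ or $R_i=[v,a_i)$, according to its band. The length $r_i$ of $R_i$ is of order $A$. The comparison between neighbours in different bands is automatic. Hence the unfrozen clusters are conditionally independent. Each is uniform among the words with $x_i\in R_i$ and a prescribed ascent set, without equal neighbours in the primitive case.

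\emph{Times.} Take an independent Poisson process on $[0,\infty)^2$ for each kept epoch. Go through the letters of one band in reading order, starting at time $0$. Let $(T_i,Y_i)$ be the first Poisson point with $Y_i\in R_i$ that is later than the point given to the previous letter of the band. The $Y_i$ are independent and uniform on $R_i$, and the increments of $T_i$ are independent exponential variables with means $1/r_i$.

W.o.p.\ all increments are at most $\ell^{1/2}/A$, so the times within a cluster differ by less than $\eta$. Moreover, w.o.p.
\begin{equation}\label{eq:T}
T_i=\sum_{j\text{ in the band}}\frac1{r_j}+O\Bigl(\frac\ell{\sqrt A}\Bigr)=\sum_j\frac1{a_j}+O\Bigl(\frac\ell{\sqrt A}\Bigr)=t_i+O\Bigl(\frac\ell{\sqrt A}\Bigr),
\end{equation}
where $j$ runs over the indices of the epoch read no later than $i$. The first equality is concentration for $O(A)$ exponential variables. The second follows from Proposition~\ref{prop:reg}(b) by summation by parts, as $r_j$ is monotone within a band. The third follows from Proposition~\ref{prop:reg}(a) and~\eqref{eq:s}.

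By~\eqref{eq:T} and Proposition~\ref{prop:reg}(a), all points $(T_i,Y_i)$ lie in $S^+$. Conversely, let $(t,y)$ be a Poisson point in $S^-$. The last letter of its band has $T_i>1-2\Delta$, so there is a first letter $i$ of the band with $T_i\ge t$. Then $|t-t_i|\le\Delta$, hence $y<a_i$, and so $(t,y)=(T_i,Y_i)$.

\emph{Values.} Consider an unfrozen cluster of $k<\ell$ letters. Let $R$ be the smallest of its ranges and $r$ the length of $R$. The other ranges contain $R$ and have length at most $r+k$. Let $N$ be the number of permutations of length $k$ with the prescribed ascent set. Exactly $N\binom rk$ admissible words have distinct letters in $R$. Ranking equal letters from right to left shows that there are at most $N\binom{r+2k-1}k$ admissible words in all.

So with probability $1-O(k^2/A)$ the letters are distinct and lie in $R$, and given this event they form a uniform $k$-subset of $R$. The same is true of the numbers $\lfloor Y_i\rfloor$. We can therefore couple, independently for different clusters, so that the two collections are the same $k$-set except with probability $O(k^2/A)$. The expected number of failed clusters is $O(\ell\log n)$, so w.o.p.\ there are at most $\ell^2$.

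Delete the letters outside the kept epochs, and the failed and frozen clusters with their Poisson points. Identify each remaining letter $x_i$ with the point of its cluster in row $x_i$. The time of this point is within $\Delta$ of $t_i$. Within a band, times respect the order of the clusters. Within a cluster, the rows are distinct and the times differ by less than $\eta$. These three facts give~\eqref{eq:sand}.
\end{proof}

\subsection{Comparison of sandwiched posets}

\begin{lemma}\label{lem:crude}
W.o.p., for all $V\ge1$, every $\to$-path of $\Pi$ contained in $\{y<V\}$ has at most $\sqrt{\ell V}$ points.
\end{lemma}

\begin{proof}
A path visits each band of each epoch in a single stretch, and there are $O(\log n)$ such bands. Fix one of them. We may assume that $V$ is an integer with $V\le CA$. Along a path in this band the rows weakly increase and the numbers $T_j+j\eta$ increase, where $T_j$ is the time of the $j$th point. For $k=\lceil\ell^{1/4}\sqrt V\rceil$, the expected number of paths with $k$ points is thus at most
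\[
\binom{V+k}k\frac{(2+k\eta)^k}{k!}\le\Bigl(\frac{9(V+k)(2+k\eta)}{k^2}\Bigr)^k\le2^{-k}.
\]
A union bound over $V$ and the bands finishes the proof.
\end{proof}

\begin{proposition}\label{prop:comp}
If $P$ and $P'$ are sandwiched, then for every $m$, uniformly in $k$,
\[
\P(\ht(P)\ge k)\le\P(\ht(P')\ge k-\ell^{18})+O(n^{-m}).
\]
\end{proposition}

\begin{proof}
Let $\omega(y)=\min(1/2,\ell^5/\sqrt y)$. Fix a longest chain of $P$ after the deletions, and then retain each point of $\Pi$ independently with probability $(1-\omega(y))^2$. By Lemma~\ref{lem:crude} applied to dyadic $V$, the chain loses $O(\ell^{11/2}\log n)$ points on average, and w.o.p.\ at most $\ell^6$. The rest is still a chain, hence a $\to$-path. So w.o.p.\ $\ht(P)\le H+\ell^{17}+\ell^6$, where $H$ is the maximal number of points in a $\to$-path of the thinned process.

Realize the thinned process by Lemma~\ref{lem:layer}, from layers $\Pi_j$ of intensity $(1-\omega(y))^2$ on $S^+$. In a longest path $q_1\to\cdots\to q_H$, the point $q_j$ has level $j$, so $q_j\in\Pi_j$. If $q_j$ is in an epoch of scale $A$, then $q_1,\dots,q_j$ lie in $\{y<CA\}$. Lemma~\ref{lem:crude} gives $j\le\ell\sqrt A$ for all $j$, w.o.p.

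On each epoch with $j\le\ell\sqrt A$, put $\theta=\ell^4/\sqrt A$ and define $\Theta_j(t,y)=(t^*,y^*)$ by
\begin{align*}
y^*&=\psi(y+3j),\qquad\text{where }\psi(y)=\int_0^y(1-\omega(u))\,du,\\
t^*&=(1-\theta)t+2\Delta+2j\eta+4\Delta\bigl(\mathbf 1[y\ge v]+\mathbf 1[y^*\ge v]\bigr).
\end{align*}
These maps have three properties.

First, $\Theta_j$ maps into $S^-$. Indeed $j\eta\le\ell^3/\sqrt A$, so $2\Delta\le t^*\le1-2\Delta$ and $|t^*-t|\le2\theta$. With $y_1=F_b(t)+2\ell^3\sqrt A$ we then have
\[
y^*\le\psi(y_1)\le y_1-\ell^5\sqrt{y_1}\le F_b(t^*)-\ell^3\sqrt A.
\]

Second, $\Theta_j$ is injective, and its Jacobian is $(1-\theta)(1-\omega(y+3j))\ge(1-\omega(y))^2$. Hence the image of $\Pi_j$ is a Poisson process of intensity at most $1$.

Third, $p\to q$ implies $\Theta_j(p)\ll\Theta_{j+1}(q)$. The ordinate of $q$ exceeds that of $p$ minus $1$, and $\psi'\ge1/2$, so $y^*$ increases by more than $1$. If the epochs agree, neither indicator decreases. The first indicator makes up for a backward step in time between different bands, so the difference of the values $t^*$ exceeds $-\eta+2\eta=\eta$. If the images lie in different bands, the second indicator adds a further $4\Delta$.

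Add independent points to the images of the $\Pi_j$ to obtain independent Poisson processes of intensity $1$ on $S^-$. W.o.p.\ the points $\Theta_1(q_1)\ll\cdots\ll\Theta_H(q_H)$ are defined and lie in successive layers. By Lemma~\ref{lem:layer}(b), a single Poisson process of intensity $1$ on $S^-$ then has a $\ll$-path with $H$ points. Finally, by~\eqref{eq:sand}, w.o.p.\ $\ht(P')$ is at least the length of the longest such path in its own Poisson process, minus $\ell^{17}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:poi}}]
Apply Proposition~\ref{prop:comp} in both directions to the poset of letters and the Poisson poset. Couple the two heights as increasing functions of one uniform variable. Summing over $k\le2n$ shows that they differ by at most $\ell^{18}$ w.o.p. One height is at most $n$, and the other is at most a Poisson variable of mean $n$. Since $\varepsilon$ is arbitrary, the theorem follows.
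\end{proof}

\section{Proof of Theorem~\ref{thm:ds}}\label{sec:ds}

From now on a \emph{chain} is a sequence of Poisson points increasing in both coordinates. For $p\le q$ in the plane, let $L(p,q)$ be the maximal length of a chain in the rectangle $(p,q]$. Let $L^\triangle(p,q)$ be the same maximum in the half of the rectangle below the segment $pq$. If $q-p=(a,b)$, write $d(p,q)=2\sqrt{ab}$ and $\langle q-p\rangle=a+b$, so that
\begin{equation}\label{eq:gap}
0\le\langle q-p\rangle-d(p,q)=(\sqrt a-\sqrt b)^2\le(a-b)^2/a.
\end{equation}
The laws of $L$ and $L^\triangle$ depend only on $d$. We use two known results.

\begin{enumerate}
\item[(P1)] For every $m$, both $\|L-d\|_m$ and $\|L^\triangle-d\|_m$ are at most $C_m(1+d)^{1/3}$. As $d\to\infty$, the variable $(L^\triangle-d)/(d/2)^{1/3}$ converges in law to the GSE Tracy--Widom distribution, whose support is unbounded above.
\item[(P2)] With $w=(T+2uT^{2/3},T)$, the process $u\mapsto T^{-1/3}(L(0,w)-\langle w\rangle)$ converges in law, uniformly on compact sets, to the continuous process $\mathfrak A(u)-u^2$ as $T\to\infty$.
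\end{enumerate}
Statement (P1) follows, by conditioning on the number of points, from the convergence in law and of moments for random permutations~\cite{bdj} and fixed-point-free involutions~\cite{br}. For (P2), see~\cite{ps} and~\cite[(1.1) and Theorem~1]{cp}.

By Theorem~\ref{thm:poi}, it is enough to treat $\ds_n^*$, which is the maximum of $L(0,z)$ over the curve $y=nf(s)$. The function $sf(s)$ is strictly log-concave. Its maximum is at $s_*=1$ for inversion sequences and at $s_*=\lambda$ for ascent sequences. Direct differentiation gives
\[
sf(s)=\gamma\bigl(1-\kappa(s/s_*-1)^2+O(|s-s_*|^3)\bigr).
\]
Put $T=\sqrt{\gamma n}$, and rescale the axes, preserving area, so that $(s_*,nf(s_*))$ becomes $(T,T)$. Let $z(u)$ be the point of the curve with abscissa $T+uT^{2/3}$. For bounded $u$,
\begin{equation}\label{eq:z}
z(u)=\bigl(T+uT^{2/3},\ T-uT^{2/3}+(1-\kappa)u^2T^{1/3}+O(1)\bigr).
\end{equation}

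\emph{The central arc.} Fix $K$ and let $|u|\le K$. Let $w_\pm$ be the points at heights $T\pm T^{3/4}$ on the line of slope $1$ through $z=z(u)$. Round the endpoints inwards to integer points, and use (P1) and a union bound. We find that w.o.p., for all such $u$,
\[
L(w_-,z)\ge\langle z-w_-\rangle-T^{0.3}\quad\text{and}\quad L(z,w_+)\ge\langle w_+-z\rangle-T^{0.3}.
\]
Concatenating chains gives
\[
L(0,w_-)-\langle w_-\rangle-T^{0.3}\le L(0,z)-\langle z\rangle\le L(0,w_+)-\langle w_+\rangle+T^{0.3}.
\]
By (P2), each outer expression divided by $T^{1/3}$ converges in law to $\mathfrak A(u)-u^2$, uniformly for $|u|\le K$. By~\eqref{eq:z}, $\langle z\rangle=2T+(1-\kappa)u^2T^{1/3}+O(1)$. Therefore
\begin{equation}\label{eq:centre}
T^{-1/3}\Bigl(\max_{|u|\le K}L(0,z(u))-2T\Bigr)\longrightarrow\max_{|u|\le K}\bigl(\mathfrak A(u)-\kappa u^2\bigr)
\end{equation}
in distribution.

\emph{The other arcs.} Fix a small $\delta_0>0$. For an integer $k$ with $|k|\le\delta_0T^{1/3}$, let $Z_k$ be the supremum of $L(0,z)-d(0,z)$ over $z=z(u)$ with $k\le u\le k+1$, and put $w=2z(k)$. For these $z$, Taylor's formula gives $d(0,z)+d(z,w)\ge d(0,w)-CT^{1/3}$.

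If $Z_k>xT^{1/3}$, choose a point $z$ witnessing this, using only the Poisson points in $\Omega_n$. The rectangle $(z,w]$ lies outside $\Omega_n$. So by (P1), $L(z,w)\ge d(z,w)-CT^{1/3}$ with conditional probability at least $1/2$. Consequently, for $x\ge1$,
\[
\P(Z_k>xT^{1/3})\le2\,\P\bigl(L(0,w)>d(0,w)+(x-2C)T^{1/3}\bigr)\le C_mx^{-m}.
\]
On the same arc, $d(0,z)\le2T-ck^2T^{1/3}$ when $|k|\ge2$. The rest of the curve with $s\le2\log n$ lies coordinatewise below $O(\log n)$ points $z$ with $d(0,z)\le(2-c)T$, and (P1) applies to each of them. The part of $\Omega_n$ with $s>2\log n$ has area $o(1)$.

Summing these bounds has two consequences. The contribution of $|u|>K$, normalized as in~\eqref{eq:centre}, tends to $-\infty$ in probability as $n\to\infty$ and then $K\to\infty$. Also, the positive part of $T^{-1/3}(\ds_n^*-2T)$ has bounded moments. So does the negative part, because $\ds_n^*\ge L(0,z(0))$. Letting $K\to\infty$ in~\eqref{eq:centre} completes the proof.\qed

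\section{Proof of Theorem~\ref{thm:is}}\label{sec:is}

A longest increasing subsequence follows the curve. We shall cut it into about $n^{1/8}$ nearly independent pieces, most of which have fluctuations of order $n^{1/8}$. We need two uniform estimates of the kind introduced in~\cite{bss}, and we include short proofs.

\begin{lemma}\label{lem:unif}
Fix $K\ge1$ and $m\ge1$. For large $r$, the positive part of each of the following suprema has $L^m$ norm $O(r^{1/3})$.
\begin{enumerate}
\item[(a)] The supremum of $L(p,q)-\langle q-p\rangle$ over $p\in\{0\}\times[0,r^{2/3}]$ and $q\in\{r\}\times\mathbb R$ with $p\le q$.
\item[(b)] The supremum of $\langle q-p\rangle-L^-(p,q)$ over $0\le u\le Kr^{2/3}$. Here $L^-$ counts only chains below the main diagonal of the plane, and either $p=(0,-u)$, $q=(r,r)$, or $p=(0,0)$, $q=(r,r-u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restrict the ordinate of $q$ to $r+[k,k+1]r^{2/3}$, where $k$ is an integer. Put $p_0=(-r,-r)$ and $q_0=(2r,2r+kr^{2/3})$. If the restricted supremum exceeds $xr^{1/3}$, choose a witnessing pair $(p,q)$ using only the Poisson points with abscissa in $(0,r]$. By (P1) and~\eqref{eq:gap}, with conditional probability at least $1/2$,
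\[
L(p_0,p)+L(q,q_0)\ge\langle p-p_0\rangle+\langle q_0-q\rangle-Cr^{1/3}.
\]
In that case $L(p_0,q_0)\ge\langle q_0-p_0\rangle+(x-C)r^{1/3}$. Now $\langle q_0-p_0\rangle-d(p_0,q_0)\ge c|k|r^{1/3}$ and $d(p_0,q_0)\le Cr\sqrt{1+|k|}$. By (P1), for large $x$ the restricted supremum exceeds $xr^{1/3}$ with probability at most $C_{m'}(x+|k|)^{-5m'/6}$, for every $m'$. Sum over $k$.

(b) We may assume $m>2$. Consider the first case. Let $u_i$ be $u$ rounded down to a multiple of $2Kr^{2/3}4^{-i}$, and let $p_i=(r8^{-i},r8^{-i}-u_i)$. Then $p_0=q$. Stop at an index $i_0$ for which $r8^{-i_0}$ is of the order of a large constant depending on $K$. Then $p\le p_{i_0}$ and $\langle p_{i_0}-p\rangle=O(1)$, and
\[
L^-(p,q)\ge\sum_{i<i_0}L^\triangle(p_{i+1},p_i).
\]
By (P1) and~\eqref{eq:gap}, $\langle p_i-p_{i+1}\rangle-L^\triangle(p_{i+1},p_i)$ has norm $O(r^{1/3}2^{-i})$. As $u$ varies there are $O(4^i)$ possible pairs $(p_{i+1},p_i)$, so the maximum over them has norm $O(r^{1/3}2^{-i}4^{i/m})$. This is summable in $i$. The second case is the same, with the points $(r-r8^{-i},r-r8^{-i}-u_i)$.
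\end{proof}

\subsection{Slabs along the curve}
Put $t=-s\le0$, and write $F(t)$ for $nf(-t)$ from now on. This function is increasing and convex, and $\is_n^*$ is the maximal length of a chain in $\Omega_n=\{0\le y\le F(t)\}$. Let $G(p,q)$ be the maximal length of a chain in $\Omega_n\cap(p,q]$, with $G(p,q)=-\infty$ unless $p\le q$. Define
\[
w=\sqrt{F'},\qquad X(t)=\int_{-\infty}^tw,\qquad R=X(0)=\tfrac12\beta\sqrt n,\qquad M=\lfloor R^{1/4}\rfloor\asymp n^{1/8}.
\]
For $1\le j\le M$ define $t_j$ by $X(t_j)=R(j/M)^4$, and let $w_j=w(t_j)$. Since $w\asymp w'\asymp X$,
\begin{equation}\label{eq:scales}
w_j\asymp j^4,\qquad w_{j+1}-w_j\asymp j^3,\qquad t_{j+1}-t_j\asymp1/j.
\end{equation}
\emph{Slab} $j$ is the strip $t_j<t\le t_{j+1}$. For a \emph{depth} $h\ge0$, set
\[
z_j(h)=(t_j,\,F(t_j)-hj^2w_j),\qquad z_j=z_j(0),\qquad\Phi(z_j(h))=2X(t_j)-hj^2,
\]
and let $\EE(p,q)=G(p,q)-\Phi(q)+\Phi(p)$.

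\begin{lemma}\label{lem:slab}
There is a constant $c_0>0$ with the following property. For each $K\ge1$, the variables
\begin{align*}
U_j&=\sup_{h,h'\ge0}\bigl(j^{-1}\EE(z_j(h),z_{j+1}(h'))+c_0h\bigr)_+,\\
V_j(K)&=\sup_{h,h'\le K}\bigl(-j^{-1}\EE(z_j(h),z_{j+1}(h'))\bigr)_+
\end{align*}
have moments of every order bounded uniformly in $n$ and in $j\ge j_0(K)$. Moreover, for each $x$ there is $c(x)>0$ such that $\P(\EE(z_j,z_{j+1})\ge xj)\ge c(x)$ for all large $j$.
\end{lemma}

\begin{proof}
Let $\tilde w:[t_j,t_{j+1}]\to[w_j,w_{j+1}]$ be any function with $\int\tilde w^2=F(t_{j+1})-F(t_j)$. By~\eqref{eq:scales},
\begin{equation}\label{eq:cal}
w_{j+1}(t_{j+1}-t_j)+\frac{F(t_{j+1})-F(t_j)}{w_{j+1}}-2\int\tilde w=\int\frac{(w_{j+1}-\tilde w)^2}{w_{j+1}}=O(j).
\end{equation}
Let $p=z_j(h)$ and $q=z_{j+1}(h')$.

In the area-preserving coordinates $(w_{j+1}t,\,y/w_{j+1})$, the slab has width $r\asymp j^3$. Taking $\tilde w=w$ in~\eqref{eq:cal}, we get
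\[
\langle q-p\rangle=\Phi(q)-\Phi(p)-hj^2(1-w_j/w_{j+1})+O(j)\le\Phi(q)-\Phi(p)-2c_0hj+Cj
\]
for a suitable $c_0>0$. The points $p$ with $i\le h\le i+1$ fill a segment of length $O(r^{2/3})$. Since $G\le L$, Lemma~\ref{lem:unif}(a) gives $U_j\le\sup_{i\ge0}(N_i-c_0i)_+$, where the $N_i\ge0$ have uniformly bounded moments. This proves the claim for $U_j$.

The tangents to the curve at $z_j$ and $z_{j+1}$ lie below it. They meet at a point $p^*$ whose abscissa $t^*$ divides the slab in a ratio of order $1$, because $F''$ varies by a bounded factor there. Apply Lemma~\ref{lem:unif}(b) from $p$ to $p^*$ in the coordinates $(w_jt,y/w_j)$, and from $p^*$ to $q$ in the coordinates $(w_{j+1}t,y/w_{j+1})$. The two terms $\langle\cdot\rangle$ add up to
\[
2w_j(t^*-t_j)+2w_{j+1}(t_{j+1}-t^*)+hj^2-h'(j+1)^2=\Phi(q)-\Phi(p)+O(j).
\]
The equality follows by comparing~\eqref{eq:cal} for $\tilde w=w$ and for the step function with values $w_j$ and $w_{j+1}$. This proves the claim for $V_j(K)$.

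Finally, $G(z_j,z_{j+1})\ge L^\triangle(z_j,p^*)+L^\triangle(p^*,z_{j+1})$. The two terms are independent, so the last claim follows from (P1).
\end{proof}

Write $V_j=V_j(1)$. Fix $K\ge1$ so large that $\E(U_j+V_j)\le c_0K/2$ for all $j\ge j_0(1)$, and write $W_j=V_j(K)$. Fix a constant $j_0\ge\max(j_0(1),j_0(K))$. Put $G_{i,k}=G(z_i,z_k)$. The next lemma says that it costs little to force a chain through a point of the curve.

\begin{lemma}\label{lem:junc}
For $j_0\le i<j<k\le M$, the \emph{junction term} $J=G_{i,k}-G_{i,j}-G_{j,k}$ satisfies $J\ge0$ and $\|J\|_4\le CM$.
\end{lemma}

\begin{proof}
Concatenation gives $J\ge0$. Take a longest chain from $z_i$ to $z_k$. For $i<l<k$, let $z_l(h_l)$ be the point of the line $t=t_l$ at the height of the last point of the chain not to the right of this line, or at the height of $z_i$ if there is none. With $h_i=h_k=0$, we have
\[
G_{i,k}=\sum_{l=i}^{k-1}G(z_l(h_l),z_{l+1}(h_{l+1})).
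\]
Let $g$ be the last index before $j$ with $h_g\le K$, and $g'$ the first index after $j$ with $h_{g'}\le K$. Replace $h_l$ by $0$ for all $g<l<g'$. The new sum is at most $G_{i,j}+G_{j,k}$. The values of $\Phi$ telescope, so the definitions of $U_l$, $V_l$ and $W_l$ give
\[
J\le J_{g,g'}:=\sum_{l=g}^{g'-1}l\,(U_l+V_l)+g'(W_g+W_{g'-1})-c_0K\sum_{g<l<g',\ l\ne j}l.
\]

Now regard $g<j<g'$ as fixed, and let $D=g'-g$. Variables from different slabs are independent, and $\sum_{l=g}^{g'-1}l\ge Dg'/2$. By the choice of $K$ and the Marcinkiewicz--Zygmund inequality,
\[
J_{g,g'}/g'\le N-c_0KD/4,\qquad\text{where }\|N\|_m\le C_m\sqrt D\text{ for every }m.
\]
Taking $m=14$ gives $\E(J_{g,g'})_+^4\le CM^4D^{-3}$. At most $D$ pairs $(g,g')$ have a given difference $D$. Hence $\E J^4\le CM^4\sum_DD^{-2}$.
\end{proof}

\subsection{Mean, variance and normality}
Let $G=G_{j_0,M}$. The difference $\is_n^*-G$ is nonnegative. It is at most the number of Poisson points with $y\le F(t_{j_0})$, which is a Poisson variable of mean $O(\log n)$. By Theorem~\ref{thm:poi}, it suffices to prove that
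\[
\E G=2R+O(M^2),\qquad\Var(G)\asymp M^3,
\]
and that $G$ is asymptotically normal.

\emph{Upper bounds.} Halve the interval $[i,k]$ repeatedly. This writes $G_{i,k}$ as the sum of the $k-i$ independent variables $G_{l,l+1}$ and of fewer than $k-i$ junction terms. Lemma~\ref{lem:slab} gives $\|\EE(z_l,z_{l+1})\|_4\le CM$. Together with Lemma~\ref{lem:junc}, this yields $\E G=2R+O(M^2)$.

The junction terms created in round $r$ of the halving are independent, and there are at most $2^r$ of them. Their centred sum has $L^4$ norm $O(2^{r/2}M)$. Summing over $r$, we obtain
\begin{equation}\label{eq:four}
\|G_{i,k}-\E G_{i,k}\|_4\le CM\sqrt{k-i}.
\end{equation}
In particular $\Var(G)=O(M^3)$.

\emph{The lower bound on the variance.} Let $M/2\le j\le M-2$. By Lemma~\ref{lem:junc}, there is a constant $C_1$ such that
\[
G=G_{j_0,j}+G_{j,j+1}+G_{j+1,M}+J',\qquad J'\ge0,\quad\E J'\le C_1M.
\]
Let $B_j$ be the event $G_{j,j+1}\ge\E G_{j,j+1}+(C_1+1)M$. It depends only on slab $j$, and $\P(B_j)\ge c$ by Lemma~\ref{lem:slab}. The displayed decomposition shows that $\E(G\mid B_j)\ge\E G+M$, so that $\operatorname{Cov}(G,\mathbf 1_{B_j})\ge cM$. The events $B_j$ are independent, and Bessel's inequality gives
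\[
\Var(G)\ge\sum_j\frac{\operatorname{Cov}(G,\mathbf 1_{B_j})^2}{\Var(\mathbf 1_{B_j})}\ge cM^3.
\]

\emph{Normality.} Stop the halving of $[j_0,M]$ when there are $\asymp\sqrt M$ blocks, each consisting of $\asymp\sqrt M$ slabs. The centred sum of the junction terms created so far has $L^2$ norm $O(M^{5/4})=o(M^{3/2})$. So the sum of the block variables $G_{i,k}$ has variance asymptotic to $\Var(G)\asymp M^3$. These variables are independent. By~\eqref{eq:four}, their fourth central moments add up to $O(M^{11/2})=o(M^6)$. Lyapunov's theorem shows that $G$ is asymptotically normal.

Since $2R=\beta\sqrt n$, $M^2\asymp n^{1/4}$ and $M^3\asymp n^{3/8}$, the proof of Theorem~\ref{thm:is} is complete.\qed

\section{Final remarks}

Sections~\ref{sec:poi}--\ref{sec:is} use little about the three families. Besides the analytic properties of $f$, they need only that the bound on each letter is determined by the ascent set, that the sequence is uniform given this set, and the estimates of Proposition~\ref{prop:reg}. The same route should be available for other variants of ascent sequences. It does not apply to the Adams-Watters sequences considered in~\cite{lin}, where the bound depends on the values of the preceding letters.

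Theorem~\ref{thm:is} gives the exact order of the variance but not its constant, and only an upper bound for the second term of the mean. The slab decomposition suggests the following refinement, which we have not proved.

\begin{conjecture}
For each of the three families there are constants $c_1,c_2>0$ such that
\[
\E\,\is_n=\beta\sqrt n-(c_1+o(1))n^{1/4}\qquad\text{and}\qquad\Var(\is_n)\sim c_2n^{3/8}.
\]
\end{conjecture}

Our results concern subsequences of length of order $\sqrt n$, whereas the theorems of Yan and Lin concern length $3$. It would be interesting to connect the two regimes by a large deviation principle for the lower tail of $\ds_n$.

\end{document}
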